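\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}             {Lemma}
\newtheorem{Corollary}  [Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}    [Lemma]{Theorem}

\newcommand{\ov}{\overline}
\newcommand{\op}{\operatorname}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cO}{\mathcal{O}}

\title[Symplectic characters and real elements]{Symplectic characters and real elements of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We express the number of irreducible characters of a finite group with Frobenius-Schur indicator $-1$ as a sum of non-negative integers, one for each real conjugacy class of elements of odd order. The term belonging to $x$ is computed in a Sylow $2$-subgroup of the extended centralizer of $x$. Omitting the classes of order divisible by an odd prime $p$ leaves the number of symplectic simple modules in characteristic $p$. There are similar formulas for the orthogonal type. This answers a question of Gow and Murray.

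We apply the formulas to bound the number of symplectic characters from below by a number of weakly real classes. In particular we extend a theorem of Murray beyond groups with cyclic Sylow $p$-subgroups.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction and statement of results}

Let $\chi$ be an irreducible character of a finite group $G$. Its Frobenius-Schur (F-S) indicator
$$
\epsilon(\chi):=\frac{1}{|G|}\sum_{g\in G}\chi(g^2)
$$
is $+1$ if the corresponding module has a non-zero invariant symmetric form, $-1$ if it has a non-zero invariant alternating form, and $0$ if $\chi$ is not real. In the first two cases $\chi$ is called orthogonal or symplectic, and we write $k_+(G)$ and $k_-(G)$ for the numbers of such characters. For an odd prime $p$ the real irreducible $p$-Brauer characters fall into the same two types. We denote their numbers by $\ell^p_+(G)$ and $\ell^p_-(G)$.

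Brauer's permutation lemma identifies $k_++k_-$ with the number of real classes, and $\ell^p_++\ell^p_-$ with the number of real $p$-regular classes. It gives no information about the separate terms. R. Brauer asked for a group-theoretical description of $k_+$ in \cite[Problem 14]{B}. J. Murray and B. Sambale \cite{MS} obtained one from the numbers of solutions of the equations $y_1^2\cdots y_n^2=1$ in $G$. Their description involves neither individual classes nor Brauer characters.

Two earlier results point to the real elements of odd order. A real element $x$ with $x^2\ne1$ is called weakly real if no involution inverts it. R. Gow and Murray \cite{GM} proved that in characteristic $2$ the self-dual principal indecomposable modules which are not of quadratic type are equinumerous with the weakly real classes of odd order. They left open how the two types of self-dual principal indecomposable module might be counted from the $p$-regular classes when $p$ is odd. These two numbers are $\ell^p_\pm(G)$. Then Murray \cite[Theorem 2]{M2} used the theory of blocks with cyclic defect to show that $k_-(G)$ is at least the number of weakly real classes of $p$-elements, provided that $p$ is odd and $G$ has cyclic Sylow $p$-subgroups.

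We shall give exact formulas for $k_\pm(G)$ and $\ell^p_\pm(G)$ which hold in every finite group. Let $x$ be a real element of odd order and set $C:=\op{C}_G(x)$. If $x\ne1$, let $C^*$ be the stabilizer of $\{x,x^{-1}\}$ in $G$. If $x=1$, let $C^*:=G\times C_2$. So $|C^*:C|=2$ in both cases. Choose a Sylow $2$-subgroup $E$ of $C^*$, set $D:=E\cap C$ and fix $t\in E\backslash D$. For each sign put
$$
\Irr^\pm(D):=\Big\{\lambda\in\Irr(D)\ \Big|\ \frac1{|D|}\sum_{e\in E\backslash D}\lambda(e^2)=\pm1\Big\}.
$$
We call a generalized character $\sigma$ of $D$ {\em admissible} if
\begin{itemize}
\item $\sigma(u)=\sigma(v)$ whenever $u,v\in D$ are conjugate in $C$, and
\item $\sigma(u^t)=\sigma(u^{-1})$ for all $u\in D$.
\end{itemize}
As $\sigma$ ranges over the admissible characters, the vectors
$$
\big(\langle\sigma,\lambda\rangle\bmod 2\big)_{\lambda\in\Irr^\pm(D)}
$$
form a vector space over $\mathbb F_2$. Let $\kappa_\pm(x)$ be its dimension. This number depends only on the $2$-groups $D\subset E$ and on the fusion of the elements of $D$ in $C$.

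\begin{Theorem}\label{T:main}
Let $G$ be a finite group and let $x$ range over representatives for the real conjugacy classes of elements of odd order in $G$. Then
\begin{itemize}
\item[(i)] $k_+(G)=\sum_x\kappa_+(x)$ and $k_-(G)=\sum_x\kappa_-(x)$.
\item[(ii)] For each odd prime $p$, the same sums taken over the $p$-regular $x$ equal $\ell^p_+(G)$ and $\ell^p_-(G)$.
\item[(iii)] $\kappa_+(x)+\kappa_-(x)$ is the number of real classes of elements whose $2'$-part is conjugate to $x$.
\item[(iv)] If $E/D'$ does not split over $D/D'$, then $\kappa_+(x)=\kappa_-(x)$.
\item[(v)] The number of $x$ as in {\rm(iv)} is the rank modulo $2$ of the matrix $(d_{\chi\varphi})$ of\/ $2$-decomposition numbers, with $\chi$ symplectic and $\varphi$ real.
\end{itemize}
\end{Theorem}

Part (ii) answers the question of Gow and Murray. When the Sylow $2$-subgroups are abelian, no characters are needed in the answer:

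\begin{Corollary}\label{C:abelian}
Suppose that $G$ has abelian Sylow $2$-subgroups. Then $2k_-(G)$ is the number of real classes of elements whose $2'$-part is weakly real. For $p$ odd, $2\ell^p_-(G)$ is the number of these classes which are $p$-regular.
\end{Corollary}

Our first application removes the hypothesis on the Sylow $p$-subgroups from Murray's theorem, at the price of a condition on the classes which are counted.

\begin{Theorem}\label{T:p}
Let $G$ be a finite group and let $p$ be an odd prime. Let $w$ be the number of classes of weakly real $p$-elements whose centralizers have a normal $p$-complement. Then $k_-(G)\geq\ell^p_-(G)+w$.
\end{Theorem}

Suppose that a Sylow $p$-subgroup $P$ of $G$ is abelian and that $\op{N}_G(P)/\op{C}_G(P)$ acts freely on $P\backslash\{1\}$. Then $w$ counts all weakly real classes of $p$-elements, by Burnside's transfer theorem. This covers the case that $P$ is cyclic, where the term $\ell^p_-(G)$ sharpens \cite[Theorem 2]{M2}.

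The second application concerns all odd primes at once.

\begin{Theorem}\label{T:weak}
Let $x\in G$ be weakly real and of odd order. Then $\kappa_-(x)\geq1$ in each of the following cases:
\begin{itemize}
\item[(i)] $E/D'$ does not split over $D/D'$.
\item[(ii)] Elements of $D$ which are conjugate in $C$ are conjugate in $\op{N}_C(D)$.
\item[(iii)] $\op{O}^2(C)$ has abelian Sylow $2$-subgroups.
\item[(iv)] $C$ is solvable and $D$ has nilpotency class at most $2$.
\item[(v)] $D$ is metacyclic.
\end{itemize}
\end{Theorem}

\begin{Corollary}\label{C:weak}
Suppose that $G$ is solvable of $2$-length at most $1$, or that $G$ is solvable with Sylow $2$-subgroups of class at most $2$, or that $\op{O}^2(G)$ has abelian Sylow $2$-subgroups, or that $G$ has metacyclic Sylow $2$-subgroups. Then $k_-(G)$ is at least the number of weakly real classes of odd order. For $p$ odd, $\ell^p_-(G)$ is at least the number of these classes which are $p$-regular.
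\end{Corollary}

In view of \cite{GM} and \cite{M2}, one would like to have the first inequality of Corollary \ref{C:weak} for every finite group. We have fallen short of this. By Theorem \ref{T:main} it would follow if $\kappa_-(x)\geq1$ for every weakly real $x$ of odd order. That is a question about $2$-fusion, and we have been unable to decide it.

The ingredients of the proofs are classical. The $2$-adic character ring splits according to the classes of odd order, as in the proof of Brauer's induction theorem \cite[Chapters 10, 11]{Se}. The use of the subgroups $\langle x\rangle E$ to detect types goes back to Berman, Witt and Gow \cite{G1}, and it is the method of \cite{GM}. Related induction theorems for forms are due to A. Dress \cite{Dr}. The condition on $E/D'$ comes from Gow's work on characters of height zero \cite[5.6]{G2}. The point of the present argument is that the splitting respects the two types once it is read modulo norms, so that it can be used to count them. Unexplained notation and standard facts can be found in \cite{NT}.

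\section{Examples}\label{S:examples}

The following examples show how the numbers $\kappa_-(x)$ are found and used.

\medskip
{\bf Example 1:} Let $G=\op{SL}_2(5)$. There are four classes of odd order, and all are real. For $x\ne1$ we have $|D|=2$ and $E\cong C_4$. The non-trivial character of $D$ is admissible and lies in $\Irr^-(D)$. So $\kappa_-(x)=1$. For $x=1$ we have $D\cong Q_8$. Its character of degree $2$ is admissible and is the only member of $\Irr^-(D)$. So $\kappa_-(1)=1$. Thus $k_-(G)=4$, $\ell^3_-(G)=3$ and $\ell^5_-(G)=2$.

\medskip
{\bf Example 2:} The group $\langle a,b\mid a^{15},b^4,a^b=a^2\rangle$ occurs in \cite[Example 3]{M2}. Its Sylow $2$-subgroups are cyclic, and $a^5$ represents its only weakly real class of odd order. Two real classes have this $2'$-part, those of $a^5$ and $a^5b^2$. By Corollary \ref{C:abelian} there is exactly one symplectic irreducible character. There is one symplectic simple module in characteristic $5$, and there is none in characteristic $3$.

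\medskip
{\bf Example 3:} The McLaughlin group has two symplectic irreducible characters, and its weakly real classes of odd order are $3A$ and $5A$; see \cite{GM}. For these classes $D$ has order $8$ and $2$ respectively \cite{A}. So $D$ is abelian or metacyclic, and Theorem \ref{T:weak} applies to both. Hence $\kappa_-(3A)=\kappa_-(5A)=1$, and all other terms vanish. Without any knowledge of decomposition numbers, we conclude that the group has one symplectic simple module in each of the characteristics $3$ and $5$, and two in every other odd characteristic.

\medskip
{\bf Example 4:} Fusion can make $\kappa_-(x)$ vanish although $\Irr^-(D)$ is not empty. Let $N=(C_2\times C_2)\rtimes(C_3\rtimes C_4)$, with centre $\langle z\rangle$ of order $2$ and $N/\langle z\rangle\cong S_4$. Let $H=N\langle c\rangle$, where $c$ is central and $c^2=z$. Set $G=\langle x\rangle\rtimes H$, where $x$ has order $5$, is centralized by $N$ and is inverted by $c$.

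A Sylow $2$-subgroup $D$ of $N$ has a dihedral quotient of order $8$ in which $z$ survives. The faithful irreducible character of this quotient lies in $\Irr^-(D)$. On the other hand, the real irreducible characters of $N$ are the five characters of $S_4$ and a symplectic character of degree $2$ which is non-trivial on $z$. Each of them satisfies $\frac1{|N|}\sum_{h\in cN}\chi(h^2)=+1$. So $\kappa_-(x)=0$, by Proposition \ref{P:split} below. Here $x$ is inverted by an involution. Still, the example shows that Theorem \ref{T:weak} needs more than the existence of a member of $\Irr^-(D)$.

\section{Miscellaneous results}\label{S:misc}

It is convenient to treat $G$ and the pairs $(C,C^*)$ together. By a {\em graded group} we mean a pair $(N,H)$ of finite groups with $|H:N|=2$. The elements of $H\backslash N$ are {\em outer}, and the pair {\em splits} if there is an outer involution. A graded subgroup is a pair $(N\cap H_1,H_1)$, where $H_1$ is a subgroup of $H$ which is not contained in $N$.

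For a class function $f$ on $N$ set $f^*(g):=f(tg^{-1}t^{-1})$, where $t$ is any outer element. Then $*$ is an involution which permutes $\Irr(N)$. The {\em Gow indicator} of $\chi\in\Irr(N)$ is
$$
\epsilon(\chi):=\frac1{|N|}\sum_{h\in H\backslash N}\chi(h^2).
$$
By \cite[2.1]{G2} it equals $\pm1$ if $\chi^*=\chi$ and $0$ otherwise. We write $\Irr^\pm(N)$ for the set of $\chi$ with $\epsilon(\chi)=\pm1$. For the graded group $(G,G\times C_2)$, the map $*$ is complex conjugation on $\Irr(G)$ and $\epsilon$ is the F-S indicator. So the notation is consistent with that of the Introduction.

The first lemma is well known; compare \cite{M1} and \cite[Lemma 3]{M2}.

\begin{Lemma}\label{L:nonsplit}
If $(N,H)$ does not split then $\Irr^-(N)$ is not empty. Moreover $\Irr^-(N)$ contains a linear character if and only if $(N/N',H/N')$ does not split.
\end{Lemma}
\begin{proof}
By the second orthogonality relation, $\sum_\chi\epsilon(\chi)\chi(1)$ is the number of outer involutions. The trivial character contributes $+1$. So if there are no outer involutions, some term is negative. Applying this to $N/N'$ gives the `if' part of the second statement.

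For the converse, let $\lambda=\lambda^*$ be linear and let $t$ be outer. Then $\lambda((tg)^2)=\lambda(t^2)$ for all $g\in N$, so $\epsilon(\lambda)=\lambda(t^2)$. This equals $+1$ if $t$ can be chosen with $t^2\in N'$.
\end{proof}

\begin{Lemma}\label{L:even}
Let $(N_1,H_1)$ be a graded subgroup of $(N,H)$. Suppose that $\chi\in\Irr(N)$ and $\lambda\in\Irr(N_1)$ satisfy $\epsilon(\chi)\epsilon(\lambda)=-1$. Then $\langle\chi{\downarrow_{N_1}},\lambda\rangle$ is even.
\end{Lemma}
\begin{proof}
Form $\hat H=\langle a\rangle\rtimes H$, where $a$ has order $3$, is centralized by $N$ and is inverted by the outer elements. Let $\omega$ be a faithful linear character of $\langle a\rangle$. Then $\hat\chi:=(\omega\times\chi){\uparrow^{\hat H}}$ is irreducible. Its F-S indicator is the sum of the F-S indicator and the Gow indicator of $\omega\times\chi$. The former is $0$. The latter is $\epsilon(\chi)$, since $(a^ih)^2=h^2$ for outer $h$.

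Define $\hat\lambda\in\Irr(\hat H_1)$ in the same way, where $\hat H_1=\langle a\rangle H_1$. Frobenius reciprocity gives $\langle\hat\chi{\downarrow_{\hat H_1}},\hat\lambda\rangle=\langle\chi{\downarrow_{N_1}},\lambda\rangle$. The modules of $\hat\chi$ and $\hat\lambda$ carry non-degenerate invariant forms of opposite symmetry. These induce a non-degenerate alternating form on the multiplicity space of $\hat\lambda$ in $\hat\chi$. So that space has even dimension.
\end{proof}

Fix an embedding of the algebraic numbers into $\ov{\mathbb Q}_2$. Set $\cO:=\mathbb Z_2[\zeta]$, where $\zeta$ is a primitive $|H|_{2'}$-th root of unity. This is a complete discrete valuation ring with maximal ideal $2\cO$. Let $F:=\cO/2\cO$. We write $R(N)$ for the $\cO$-span of $\Irr(N)$, regarded as a ring of $\ov{\mathbb Q}_2$-valued class functions.

If $L$ is an $\cO$-lattice with an $\cO$-linear involution $*$, set
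$$
\hat L:=\{f\in L\mid f^*=f\}\,/\,\{f+f^*\mid f\in L\}.
$$
This is the Tate cohomology group of degree zero. We call the elements $f+f^*$ {\em norms}. If $*$ permutes a basis of $L$, the fixed basis elements give an $F$-basis of $\hat L$. In particular $T(N):=\widehat{R(N)}$ is an $F$-algebra and
$$
T(N)=T^+(N)\oplus T^-(N),
$$
where $T^\pm(N)$ has basis $\Irr^\pm(N)$. A linear map between such spaces is {\em graded} if it respects both summands.

\begin{Lemma}\label{L:graded}
Restriction to a graded subgroup and induction from a graded subgroup define graded maps on $T$. Also $T^\alpha(N)T^\beta(N)\subseteq T^{\alpha\beta}(N)$ for all signs $\alpha,\beta$.
\end{Lemma}
\begin{proof}
Restriction and induction commute with $*$, as we see by taking $t$ in the subgroup. So they are defined on $T$. They are graded by Lemma \ref{L:even} and Frobenius reciprocity.

Next consider the graded group whose inner part is $N\times N$ and whose outer elements are the pairs of outer elements of $H$. Here $\epsilon(\chi\times\psi)=\epsilon(\chi)\epsilon(\psi)$. Restriction to the diagonal copy of $(N,H)$ gives the last statement.
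\end{proof}

\begin{Lemma}\label{L:unit}
Let $D$ be a $2$-group and let $\pi$ be a character of $D$ of odd degree. Then the function $1/\pi$ belongs to $R(D)$.
\end{Lemma}
\begin{proof}
The eigenvalues of multiplication by $\pi$ on $R(D)$ are the values $\pi(u)$. Each is congruent to $\pi(1)$ modulo the maximal ideal of the valuation ring of $\ov{\mathbb Q}_2$. So the determinant is a unit of $\cO$.
\end{proof}

We also need a complement theorem, which is known from the theory of transfer \cite[Chapter IV]{H}. We include the short proof.

\begin{Lemma}\label{L:complement}
Let $X$ be a finite group such that $M:=\op{O}^2(X)$ has abelian Sylow $2$-subgroups. Then $M$ has a complement in $X$.
\end{Lemma}
\begin{proof}
Let $A$ be a Sylow $2$-subgroup of $M$ and set $L:=\op{N}_X(A)$. By the Schur-Zassenhaus theorem $\op{N}_M(A)=A\rtimes Y$, with $Y$ of odd order. Two applications of the Frattini argument give $X=ML=M\op{N}_L(Y)$.

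As $M$ has no quotient of order $2$, the focal subgroup theorem gives $A=[A,Y]$. So $\op{C}_A(Y)=1$, by coprime action. It follows that $\op{N}_L(Y)\cap M=\op{C}_A(Y)Y=Y$. Hence a Sylow $2$-subgroup of $\op{N}_L(Y)$ is a complement to $M$.
\end{proof}

\section{Passing from a group to its $2$-subgroups}\label{S:split}

Throughout this section $(N,H)$ is a graded group. An element of $N$ is called {\em real} if some outer element inverts it.

Let $x\in N$ have odd order and set $C:=\op{C}_N(x)$. If $x$ is real, let $C^*$ consist of $C$ and the outer elements which invert $x$. Then choose a Sylow $2$-subgroup $E$ of $C^*$ and set $D:=E\cap C$. So $(C,C^*)$ and $(D,E)$ are graded subgroups. We define admissible characters and $\kappa_\pm(x)$ exactly as in the Introduction. For $(G,G\times C_2)$ this agrees with the earlier definition, because projection to $G$ is injective on $C^*$ when $x\ne1$. If $x$ is not real, let $D$ be any Sylow $2$-subgroup of $C$.

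The {\em section} of $x$ is the set of elements of $N$ whose $2'$-part is $N$-conjugate to $x$. Let $R_x$ consist of the elements of $R(N)$ which vanish outside this section. Let $S_x$ consist of the $\sigma\in R(D)$ such that $\sigma(u)=\sigma(v)$ whenever $u,v\in D$ are conjugate in $C$. For $f\in R(N)$ define
$$
(r_xf)(u):=f(xu),\quad\mbox{for $u\in D$.}
$$
The restriction of $f$ to $\langle x\rangle\times D$ is an $\cO$-combination of irreducible characters $\alpha\times\lambda$, and $\alpha(x)\in\cO$. So $r_xf\in S_x$.

\begin{Lemma}\label{L:sections}
$R(N)=\bigoplus_xR_x$, where $x$ ranges over representatives for the classes of odd order in $N$. Moreover $r_x$ maps $R_x$ isomorphically onto $S_x$.
\end{Lemma}
\begin{proof}
Every class in the section of $x$ meets $xD$. Also $xu$ and $xv$ are conjugate in $N$ if and only if $u$ and $v$ are conjugate in $C$. So each $\sigma\in S_x$ determines a unique class function $f_\sigma$ which vanishes outside the section and satisfies $f_\sigma(xu)=\sigma(u)$. Both assertions follow once we show that $f_\sigma\in R(N)$.

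By Brauer's induction theorem, $1_N$ is an integer combination of characters induced from nilpotent subgroups. Multiplying this expression by $f_\sigma$, we see that it is enough to prove $f_\sigma{\downarrow_A}\in R(A)$ for each nilpotent subgroup $A$.

Write $A=A_2\times A_0$, where $A_2$ is a $2$-group and $A_0$ has odd order. Let $y\in A_0$ be conjugate to $x$. By Sylow's theorem there is $g\in N$ with $y^g=x$ and $A_2^g\subseteq D$. For $u\in A_2$ we have $f_\sigma(uy)=\sigma(u^g)$, and this defines an element $\sigma_y$ of $R(A_2)$. Thus $f_\sigma{\downarrow_A}$ is a sum of functions $\sigma_y\times\delta_y$, where $\delta_y$ is the characteristic function of the $A_0$-class of $y$. Finally
$$
\delta_y=\frac1{|\op{C}_{A_0}(y)|}\sum_{\theta\in\Irr(A_0)}\theta(y^{-1})\theta
$$
belongs to $R(A_0)$, as odd integers are units in $\cO$.
\end{proof}

\begin{Lemma}\label{L:local}
Suppose that $x$ is real. Then $r_x$ commutes with $*$ and induces a graded map $T(N)\to T(D)$. The natural map $\hat S_x\to T(D)$ is injective.
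\end{Lemma}
\begin{proof}
Take $t\in E\backslash D$. As $t$ inverts $x$, we have $f^*(xu)=f(x\cdot tu^{-1}t^{-1})$. So $r_x(f^*)=(r_xf)^*$.

Now $r_x$ is restriction to the graded subgroup $(\langle x\rangle\times D,\langle x\rangle E)$, followed by the $\cO$-linear map $\alpha\times\lambda\mapsto\alpha(x)\lambda$. We have $(x^ie)^2=e^2$ for $e\in E\backslash D$, and hence $\epsilon(\alpha\times\lambda)=\epsilon(\lambda)$. So the second map is graded. The first is graded by Lemma \ref{L:graded}.

Suppose that $\sigma\in S_x$ and $\sigma=\rho+\rho^*$, with $\rho\in R(D)$. We must show that $\rho$ can be chosen in $S_x$. Set $\pi:=1_D{\uparrow^C}{\downarrow_D}$ and $\rho_1:=\rho{\uparrow^C}{\downarrow_D}$. Both lie in $S_x$, and $\pi^*=\pi$. As $\sigma$ is constant on $C$-classes, the formula for an induced class function gives
$$
\pi\sigma=\sigma{\uparrow^C}{\downarrow_D}=\rho_1+\rho_1^*.
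$$
The degree of $\pi$ is odd. So $\rho_1/\pi\in S_x$, by Lemma \ref{L:unit}, and $\sigma=\rho_1/\pi+(\rho_1/\pi)^*$.
\end{proof}

For real $x$ set $T_x:=\hat R_x$. By Lemma \ref{L:sections} this is a direct summand of $T(N)$. Put $T_x^\pm:=T_x\cap T^\pm(N)$.

\begin{Proposition}\label{P:split}
Let $x$ range over representatives for the real classes of odd order in $N$. Then
$$
T_x=T_x^+\oplus T_x^-,\qquad T^\pm(N)=\bigoplus_xT_x^\pm\qquad\mbox{and}\qquad\dim_FT_x^\pm=\kappa_\pm(x).
$$
Also $r_x$ embeds $T_x$ in $T(D)$, and $\dim_FT_x$ is the number of real classes in the section of $x$.
\end{Proposition}
\begin{proof}
The involution $*$ permutes the summands in Lemma \ref{L:sections}, and it fixes $R_x$ if and only if $x$ is real. A pair of summands which are interchanged contributes nothing to $T(N)$. So $T(N)=\bigoplus_xT_x$. Lemmas \ref{L:sections} and \ref{L:local} show that $r_x$ is injective on $T_x$. Clearly it kills the other summands.

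Let $v\in T_x$ and write $v=v_++v_-$, with $v_\pm\in T^\pm(N)$. Let $y\ne x$ be another of our representatives. Then $r_yv=0$. As $r_y$ is graded, $r_yv_+=r_yv_-=0$. So $v_\pm$ has no component in $T_y$. Thus $v_\pm\in T_x$, which proves the first two equalities.

It follows that $r_x$ maps $T_x^\pm$ isomorphically onto the projection of $r_x(T_x)$ to $T^\pm(D)$. Now $r_x(T_x)$ is the image in $T(D)$ of $\{\sigma\in S_x\mid\sigma^*=\sigma\}$. We claim that this lattice is the $\cO$-span of the admissible characters.

To see this, let $\xi$ be a primitive $|D|$-th root of unity. The admissible characters are the kernel of a $\mathbb Z$-linear map $\mathbb Z\Irr(D)\to\mathbb Z[\xi]^n$ whose coordinates are differences of character values. The minimal polynomial of $\xi$ remains irreducible over $\cO$, by Eisenstein's criterion. So $\cO\otimes\mathbb Z[\xi]$ embeds in $\ov{\mathbb Q}_2$. As $\cO$ is flat over $\mathbb Z$, the claim follows. Hence $\dim_FT_x^\pm=\kappa_\pm(x)$.

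Finally $R_x$ is a direct summand of a permutation lattice for $\langle*\rangle$. By the Krull-Schmidt theorem it is a sum of trivial and regular lattices. So $\dim_FT_x$ is the trace of $*$ on $R_x$. Now $\ov{\mathbb Q}_2\otimes R_x$ is the space of all class functions supported on the section of $x$. So the trace is the number of real classes in that section.
\end{proof}

\begin{proof}[Proof of parts (i) and (iii) of Theorem \ref{T:main}]
Apply Proposition \ref{P:split} to $(G,G\times C_2)$, and note that $\dim_FT^\pm(G)=k_\pm(G)$.
\end{proof}

\begin{proof}[Proof of part (iv) of Theorem \ref{T:main}]
By Lemma \ref{L:nonsplit} there is a linear character $\lambda\in\Irr^-(D)$. The character $\lambda{\uparrow^C}$ has odd degree, and its image in $T(C)$ lies in $T^-(C)$. Taking degrees modulo $2$ is a well-defined linear map on $T(C)$. So some $\chi\in\Irr^-(C)$ has odd degree.

Set $\pi:=\chi{\downarrow_D}$. Then $\pi^*=\pi$, and Lemma \ref{L:unit} shows that $\pi$ is a unit in the ring $S_x$. So multiplication by $\pi$ is an automorphism of $r_x(T_x)$. By Lemma \ref{L:graded} it interchanges $r_x(T_x^+)$ and $r_x(T_x^-)$. Thus $\kappa_+(x)=\kappa_-(x)$.
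\end{proof}

\section{Brauer characters and decomposition numbers}\label{S:modular}

In this section the graded group is $(G,G\times C_2)$. We use the following theorem of Thompson and Willems \cite[2.8]{W}. Let $p$ be odd, let $\chi$ be a real irreducible character and let $\var\varphi$ be a real irreducible $p$-Brauer character. If $d_{\chi\varphi}$ is odd, then $\chi$ and $\varphi$ have the same type.

\begin{proof}[Proof of part (ii) of Theorem \ref{T:main}]
Let $R^p$ be the $\cO$-span of the irreducible $p$-Brauer characters, with involution $f^*(g)=f(g^{-1})$. The real irreducible Brauer characters form a basis of $\widehat{R^p}$. We grade this space by their types.

Restriction to the $p$-regular elements is a surjection $d:R(G)\to R^p$ which commutes with $*$. As $p$ is odd, an element is $p$-regular if and only if its $2'$-part is $p$-regular. So the kernel of $d$ is the sum of the $R_x$ with $x$ $p$-singular, and $d$ maps the sum of the other $R_x$ isomorphically onto $R^p$. It therefore induces an isomorphism
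$$
\bigoplus_{x\ p\text{-regular}}T_x\longrightarrow\widehat{R^p},
$$
where $x$ is real. The map $T(G)\to\widehat{R^p}$ is graded, by the theorem of Thompson and Willems. Now compare the dimensions of the two graded parts, using Proposition \ref{P:split}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:abelian}]
Here $D'=1$ for every $x$. If $x$ is not weakly real then $(D,E)$ splits. So $\Irr^-(D)$ is empty, by Lemma \ref{L:nonsplit}, and $\kappa_-(x)=0$. If $x$ is weakly real, parts (iii) and (iv) of Theorem \ref{T:main} show that $2\kappa_-(x)$ is the number of real classes in the section of $x$. Now use parts (i) and (ii).
\end{proof}

\begin{proof}[Proof of part (v) of Theorem \ref{T:main}]
Let $\Phi_\varphi$ be the principal indecomposable character of the irreducible $2$-Brauer character $\varphi$, and let $P$ be the $\cO$-span of the $\Phi_\varphi$. Suppose that $f\in R(G)$ vanishes on the $2$-singular elements. Then $f=\sum_\varphi\langle f,\varphi\rangle\Phi_\varphi$. The coefficients lie in $\cO$, because each $\varphi$ is the restriction of a generalized character. So $P$ consists of all such $f$.

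It follows that $P=\bigoplus_x(P\cap R_x)$. The elements of $R(D)$ which vanish on $D\backslash\{1\}$ are the $\cO$-multiples of the regular character $\rho_D$. So $P\cap R_x=\cO f_x$, where $r_xf_x=\rho_D$.

We compute the rank of the composite $\hat P\to T(G)\to T^-(G)$ in two ways. The real $\Phi_\varphi$ form a basis of $\hat P$, and with respect to this basis the map is given by the matrix in the statement. The $f_x$ with $x$ real form a second basis, and their images lie in distinct summands $T_x^-$. The image of $f_x$ is non-zero if and only if $\langle\rho_D,\lambda\rangle=\lambda(1)$ is odd for some $\lambda\in\Irr^-(D)$. As $D$ is a $2$-group, Lemma \ref{L:nonsplit} shows that this happens if and only if $E/D'$ does not split over $D/D'$.
\end{proof}

\section{The weakly real classes}\label{S:weak}

A real element $x\ne1$ of odd order in $G$ is weakly real precisely when the graded group $(C,C^*)$ does not split.

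\begin{proof}[Proof of Theorem \ref{T:p}]
Let $x$ be a weakly real $p$-element such that $C$ has a normal $p$-complement $K$. Then $D\subseteq K$, and $(K,KE)$ is a graded subgroup of $(C,C^*)$ which does not split. By Lemma \ref{L:nonsplit} there is $\psi\in\Irr^-(K)$. Set $f:=\psi{\uparrow^C}$. Then the image of $f$ lies in $T^-(C)$.

The multiplicity of $\psi$ in $f{\downarrow_K}$ is the index of $K$ in the stabilizer of $\psi$. This is a power of $p$, and so it is odd. Hence $f$ is non-zero in $T^-(C)$.

Apply Proposition \ref{P:split} to $(C,C^*)$. It gives an element $y\in C$ of odd order, real in $(C,C^*)$, such that $f$ has a non-zero component in $T_y^-$. So $\kappa_-(y)\geq1$, computed in $(C,C^*)$. As $f$ vanishes outside $K$, we have $y\in K$.

The elements $x$ and $y$ commute and have coprime orders. So $\op{C}_G(xy)=\op{C}_C(y)$, and the elements of $G$ which invert $xy$ are the elements of $C^*\backslash C$ which invert $y$. Thus $xy$ is real in $G$ and $\kappa_-(xy)\geq1$.

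The $p$-part of $xy$ is $x$. So we obtain $w$ distinct real $p$-singular classes of odd order with $\kappa_-\geq1$. By parts (i) and (ii) of Theorem \ref{T:main}, the sum of $\kappa_-$ over all real $p$-singular classes of odd order is $k_-(G)-\ell^p_-(G)$.
\end{proof}

For the rest of the paper $(N,H)$ is a graded group, $E$ is a Sylow $2$-subgroup of $H$ and $D=E\cap N$. Write $\kappa(N,H)$ for $\kappa_-(1)$, computed in $(N,H)$. The number $\kappa_-(x)$ of the Introduction is then $\kappa(C,C^*)$. So $\kappa(N,H)\geq1$ if and only if $\langle\sigma,\lambda\rangle$ is odd for some admissible $\sigma$ and some $\lambda\in\Irr^-(D)$.

\begin{Lemma}\label{L:control}
Suppose that elements of $D$ which are conjugate in $N$ are conjugate in $\op{N}_N(D)$. Then $\kappa(N,H)$ is the number of\/ $\op{N}_N(D)$-orbits on $\Irr(D)$ which meet $\Irr^-(D)$.
\end{Lemma}
\begin{proof}
The generalized characters of $D$ which are constant on $N$-classes have the orbit sums as a basis. The involution $*$ permutes the orbits. An orbit which meets $\Irr^-(D)$ is fixed by $*$, so its sum is admissible. These sums give non-zero vectors with disjoint supports, and the other orbits give the zero vector.
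\end{proof}

\begin{Lemma}\label{L:quotient}
Let $M\subseteq N$ be a normal subgroup of $H$. Then $\kappa(N,H)\geq\kappa(N/M,H/M)$. Suppose also that $\op{O}^2(M)=M$ and that $M$ has abelian Sylow $2$-subgroups. If $(N,H)$ does not split, then neither does $(N/M,H/M)$.
\end{Lemma}
\begin{proof}
Inflation from $DM/M$ to $D$ preserves inner products, Gow indicators and admissibility. This gives the inequality. Suppose that $tM$ is an outer involution of $H/M$. Then $\op{O}^2(M\langle t\rangle)=M$. By Lemma \ref{L:complement} the coset $tM$ contains an involution.
\end{proof}

In the next case the fusion is arbitrary. We avoid it by finding an admissible character whose values depend only on the orders of elements.

\begin{Lemma}\label{L:maxclass}
Suppose that $D$ is dihedral, semidihedral or generalized quaternion, of order at least $8$. Let $\lambda\in\Irr(D)$ have degree $2$. Then there is a generalized character $\sigma$ of $D$ such that $\langle\sigma,\lambda\rangle=1$ and $\sigma(u)$ depends only on the order of $u$.
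\end{Lemma}
\begin{proof}
Let $\langle a\rangle$ be a cyclic subgroup of index $2$. Then $\lambda$ is induced from a linear character of $\langle a\rangle$, of order $2m\geq4$. Let $K$ be the kernel of this linear character. Define a function $\phi$ on the powers of $2$ by
$$
\phi(n):=\left\{\begin{array}{rl}
m,&\quad\mbox{if $n\leq|K|$,}\\
-m,&\quad\mbox{if $n=2|K|$,}\\
0,&\quad\mbox{if $n>2|K|$.}
\end{array}\right.
$$
Set $\sigma(u):=\phi(o(u))$, where $o(u)$ is the order of $u\in D$.

There are $m$ linear characters of $\langle a\rangle$ with kernel $K$, and their sum is $\sigma{\downarrow_{\langle a\rangle}}$. They induce to $m/2$ distinct irreducible characters of $D$, one of which is $\lambda$. Let $\sigma_0$ be the sum of these $m/2$ characters. Then $\sigma_0$ agrees with $\sigma$ on $\langle a\rangle$ and vanishes elsewhere.

The set $D\backslash\langle a\rangle$ is a union of two cosets of $\langle a^2\rangle$. The elements of each coset have a common order. Call these orders $n_1$ and $n_2$; each is $2$ or $4$. So $\sigma-\sigma_0$ is a function on the four-group $D/\langle a^2\rangle$, with values $0,0,\phi(n_1),\phi(n_2)$. Its inner products with the linear characters have the form $(\pm\phi(n_1)\pm\phi(n_2))/4$.

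As $m$ is even, these are integers unless exactly one of $\phi(n_1),\phi(n_2)$ is zero. In that case $n_1\ne n_2$ and $\phi(4)=0$. So $D$ is semidihedral and $K=1$. But then $2m=o(a)\geq8$, and again the inner products are integers. Thus $\sigma-\sigma_0$ is an integer combination of linear characters, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:weak}]
We show that $\kappa(N,H)\geq1$ for each graded group $(N,H)$ which does not split and satisfies one of (i)--(v), with $N$ in place of $C$. Note that $(D,E)$ does not split. So $\Irr^-(D)$ is not empty, by Lemma \ref{L:nonsplit}.

\medskip
{\bf Case (i):} There is a linear character $\lambda\in\Irr^-(D)$. The regular character of $D$ is admissible and contains $\lambda$ once.

\medskip
{\bf Case (ii):} This follows from Lemma \ref{L:control}.

\medskip
{\bf Case (iii):} Apply Lemma \ref{L:quotient} with $M=\op{O}^2(N)$. The quotient does not split, and $N/M$ is a $2$-group. So Case (ii) applies to the quotient.

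\medskip
{\bf Case (iv):} We use induction on $|N|$. By Lemma \ref{L:quotient} it is enough to find a non-trivial characteristic subgroup $M$ of $N$ which has abelian Sylow $2$-subgroups and satisfies $\op{O}^2(M)=M$. So we may assume that $\op{O}_{2'}(N)=1$.

Set $Q:=\op{O}_2(N)$. As $N$ is solvable, $\op{C}_N(Q)\subseteq Q$. Hence $[Q,D]\subseteq D'\subseteq\op{Z}(D)\subseteq\op{Z}(Q)$. So the characteristic subgroup $L:=\op{C}_N(Q/\op{Z}(Q))$ contains $D$. If $L=Q$, then $D$ is normal and Case (ii) applies.

Otherwise $\op{O}_2(L/Q)=1$ and $\op{O}_{2'}(L/Q)\ne1$. Write the inverse image of $\op{O}_{2'}(L/Q)$ as $QV$, with $V$ of odd order. Set $M:=\op{O}^2(QV)=[Q,V]V$. Its Sylow $2$-subgroup $[Q,V]$ lies in $\op{Z}(Q)$. So $M$ has the required properties.

\medskip
{\bf Case (v):} A finite group with a metacyclic Sylow $2$-subgroup $D$ has a normal $2$-complement, unless $D$ is abelian, dihedral, semidihedral or generalized quaternion; see \cite{CG}, or apply \cite[Theorem 8.1]{S} to the principal block. If $N$ has a normal $2$-complement, or if $D$ is abelian, then Case (ii) applies.

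In the remaining cases choose $\lambda\in\Irr^-(D)$. If $\lambda$ is linear we are in Case (i). Otherwise $\lambda(1)=2$. The generalized character $\sigma$ of Lemma \ref{L:maxclass} is admissible, since its values depend only on element orders. Also $\langle\sigma,\lambda\rangle=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:weak}]
Each of the four hypotheses is inherited by subgroups. In a solvable group of $2$-length at most $1$, the normalizer of a Sylow $2$-subgroup controls the fusion of its elements. So in every case Theorem \ref{T:weak} gives $\kappa_-(x)\geq1$ for all weakly real $x$ of odd order. The two inequalities now follow from parts (i) and (ii) of Theorem \ref{T:main}.
\end{proof}

\providecommand{\var}{}
\end{document}
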